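\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}

\newtheoremstyle{cplain}{}{}{\itshape}{}{\bfseries}{.}{ }{(\thmnumber{#2})\:\thmname{#1}}
\newtheoremstyle{cdef}{}{}{}{}{\bfseries}{.}{ }{(\thmnumber{#2})\:\thmname{#1}}
\theoremstyle{cplain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{cdef}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{exms}{Examples}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\ta}{\mathbf{t}}
\newcommand{\no}{\mathbf{n}}
\newcommand{\Om}{\Omega}
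\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Length and the Components of Spaces of Spherical Curves]
{Length and the Components of Spaces of Curves on the 2-Sphere with Constrained Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sL_{\ka_1}^{\ka_2}$ be the space of $C^r$ closed curves on $\Ss^2$ ($r\geq2$) with geodesic
curvature in $(\ka_1,\ka_2)$, and put $\rho_i=\arccot\ka_i$. Saldanha and Z\"uhlke proved that it
has $n=\lfloor\pi/(\rho_1-\rho_2)\rfloor+1$ components, located the multiply traversed circles among
them, and showed that $n-2$ of them have the homotopy type of $\SO_3$. We give a short proof of this
theorem which uses only calculus and quaternions. A Lagrange multiplier finds, in each component, a
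curve whose caustic lies in a hemisphere. A linear projection deforms any such curve into a circle.
A gap in the possible lengths of closed curves keeps the components apart.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection*{History of the problem}
Regular closed plane curves are classified up to regular homotopy by an integer \cite{Whitney}. On the
sphere only its parity survives \cite{Smale}. Further invariants appear once the curvature is
restricted. Little \cite{Little} showed in 1970 that the closed spherical curves of positive geodesic
curvature fall into three classes. B.~and M.~Shapiro \cite{ShaSha} studied the same question in higher
dimensions, and Saldanha \cite{Saldanha} found the homotopy types of Little's classes.

The case of an arbitrary open interval of curvatures was settled in Z\"uhlke's thesis \cite{tese} and
in his paper with Saldanha \cite{SalZuh}. Later work, such as Zhou's \cite{Zhou} on curves which are
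not closed, quotes their theorem, and we know of no other proof of it.

Their argument sorts curves into three kinds. Diffuse curves are made flexible by adding loops.
Condensed curves are treated by two different methods, according to the sign of a curvature bound.
The remaining curves are lengthened along a maximal chain of grafts, which is controlled through the
topology of a certain annulus and the Gauss--Bonnet formula. The components are then distinguished by
a case analysis of curves on the verge of leaving a hemisphere.

\subsection*{Overview of this work}
We prove the whole theorem, stated in (\ref{T:main}), without dividing curves into kinds. No earlier
result on spaces of curves is assumed, not even those of Whitney, Smale or Little. After a reduction
to the interval $(-\tan c,\tan c)$, where $2c=\rho_1-\rho_2$, there are three main steps.
\begin{enumerate}
\item[(i)] Suppose that the caustic of a curve lies in a closed hemisphere. Then the linear projection
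of $\R^4$ onto a suitable plane deforms its frame, a curve in $\Ss^3$, into that of a great circle,
and the absolute value of the curvature never exceeds its initial value.
\item[(ii)] Every component contains a curve made of arcs of circles. If these arcs are shortened as
much as possible, the Lagrange multiplier is the pole of a hemisphere containing their centers.
\item[(iii)] If $(k+1)c\leq\frac\pi2$, no closed curve of the parity of $k$ has length
$2(k+1)\pi\cos c$, and the shorter ones have their caustics in open hemispheres. Both facts follow
from one differential inequality.
\end{enumerate}
Step (iii) also shows that the component of a curve is determined by its parity and a single
integral; see (\ref{T:criterion}).

Several ingredients are borrowed. From \cite{tese,SalZuh} we take the use of lifted frames, the
reduction to a symmetric interval, the idea of confining the caustic to a hemisphere and applying
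M\"obius dilatations, the grafting of circular arcs, and the homotopy of \S\ref{S:circles}. Step (i)
applies a dilatation to the dual curve rather than to the curve, and step (ii) is grafting run
backwards. The quaternionic description of spherical curves is developed by Arnol'd \cite{Arnold}.
Shortening a curve within its class is familiar in the plane \cite{Dubins,AyaRub}. The inequality
behind (iii) is a relative of Schur's bow lemma, and concerns the control system studied in
\cite{BosChi}. The halving of the curve in (\ref{P:gap}) imitates Horn's proof of Fenchel's theorem
\cite{Horn}. We have not seen the length gap, or its use here, elsewhere.

\subsection*{Outline of the sections}
In \S\ref{S:spaces} curves are replaced by their logarithmic derivatives, and jumps in the curvature
are shown to be harmless. The theorems are stated in \S\ref{S:statements}. Steps (i) and (ii) are
carried out in \S\ref{S:condensed} and \S\ref{S:pruning}. In \S\ref{S:circles} we connect those
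circles which can be connected. Step (iii) occupies \S\ref{S:short}, and \S\ref{S:proofs} puts the
pieces together.

\section{Spaces of Curves and of Controls}\label{S:spaces}

\subsection*{Basic definitions and notation}
Fix $r\geq2$ and $-\infty\leq\ka_1<\ka_2\leq+\infty$. We write $\sL_{\ka_1}^{\ka_2}$ for the space of
$C^r$ immersions $\R/\mathbf Z\to\Ss^2$ with geodesic curvature in $(\ka_1,\ka_2)$, with the $C^r$
topology. Let $\rho_i=\arccot\ka_i\in[0,\pi]$ and
\[
c=\tfrac12(\rho_1-\rho_2)\in\big(0,\tfrac\pi2\big],\qquad \bar\rho=\tfrac12(\rho_1+\rho_2).
\]

We regard $\R^3$ as the imaginary quaternions and $\Ss^3$ as the unit quaternions. The inner product
is $\gen{x,y}=\re(x\bar y)$; it is invariant under multiplication by unit quaternions on either side.
Let $P=\R\bi+\R\bj$. Given a piecewise continuous function $\Om=v\bi+\mu\bj\colon[0,1]\to P$, define
$q\colon[0,1]\to\Ss^3$ by
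\[
\dot q=q\,\Om,\qquad q(0)=1,
\]
and set $E(\Om)=q(1)$. The vectors $\no=q\bi\bar q$, $\ga=q\bj\bar q$, $\ta=q\bk\bar q$ satisfy
\begin{equation}\label{E:frenet}
\dot\ga=2v\,\ta,\qquad \dot\ta=-2v\,\ga+2\mu\,\no,\qquad \dot\no=-2\mu\,\ta.
\end{equation}
So if $v>0$, then $\ga$ is a spherical curve with speed $2v$, unit tangent $\ta$, unit normal
$\no=\ga\times\ta$ and geodesic curvature $\mu/v$. Its \emph{length} and its \emph{caustic} (the curve
of its centers of curvature) are
\[
L(\Om)=2\int_0^1v\,dt,\qquad \chi=q\,\Om\,\bar q/|\Om|.
\]
We call $\Om$ \emph{closed} if $E(\Om)=\pm1$, that is, if the frame $(\no,\ga,\ta)$ returns to its
initial position. The number $E(\Om)$ is then the \emph{sign} of the curve. A reparametrization $\tau$
replaces $\Om$ by $\dot\tau\,(\Om\circ\tau)$ and $q$ by $q\circ\tau$. A circle traversed $k$ times
corresponds to
\begin{equation}\label{E:circle}
\Om(t)=f(t)\,u,\qquad\text{where}\quad |u|=1,\quad f>0,\quad \int_0^1f\,dt=k\pi.
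\end{equation}

\subsection*{Reduction to a symmetric interval}
Consider the open convex cone
\[
K=\{a(\cos\phi\,\bi+\sin\phi\,\bj):a>0,\ |\phi|<c\}\subset P.
\]

\begin{defn}
A \emph{control} is a piecewise continuous function $\Om\colon[0,1]\to K$ whose values lie in a
compact subset of $K$. The space $\sF$ consists of the closed controls which extend to $1$-periodic
functions of class $C^{r-2}$, and it carries the $C^{r-2}$ topology. We denote by $\sigma_k\in\sF$ the
constant control $k\pi\bi$, a great circle traversed $k\geq1$ times.
\end{defn}

\begin{lemma}\label{L:reduction}
There is a homotopy equivalence $\sL_{\ka_1}^{\ka_2}\to\SO_3\times\sF$ which preserves signs and sends
any circle traversed $k$ times into the component of $\SO_3\times\{\sigma_k\}$.
\end{lemma}

\begin{proof}
Let $K'=\{v\bi+\mu\bj:v>0,\ \ka_1<\mu/v<\ka_2\}$, and define $\sF'$ like $\sF$, with $K'$ in place of
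$K$. By \eqref{E:frenet}, assigning to a curve its initial frame and its function $\Om$ is a
homeomorphism of $\sL_{\ka_1}^{\ka_2}$ onto $\SO_3\times\sF''$. Here $\sF''$ consists of the elements
of $\sF'$ with $v\in C^{r-1}$, and has the $C^{r-1}\times C^{r-2}$ topology.

Let $\tau$ be the inverse of $t\mapsto\int_0^tv\big/\int_0^1v$. Reparametrization by
$(1-s)t+s\tau(t)$, $s\in[0,1]$, is a deformation retraction of both $\sF'$ and $\sF''$ onto the subset
where $v$ is constant. On this subset the two topologies agree. Hence the inclusion $\sF''\to\sF'$ is
a homotopy equivalence.

The cone $K'$ is a sector of angle $2c$, bisected by $\sin\bar\rho\,\bi+\cos\bar\rho\,\bj$. Hence
$aK'\bar a=K$ for some $a=e^{\theta\bk}$. The map $\Om\mapsto a\Om\bar a$ replaces $q$ by $aq\bar a$,
so it is a sign-preserving homeomorphism $\sF'\to\sF$. It preserves the form \eqref{E:circle}.
Finally, a control of that form is joined to $\sigma_k$ by moving $u$ to $\bi$ within $K$, and $f$
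linearly to $k\pi$.
\end{proof}

\subsection*{Jumps in the curvature}
We say that controls $\Om_m$ converge \emph{tamely} to a control $\Om$ if they converge in $L^1$ and
all take their values in one compact subset of $K$. A family of controls is \emph{tame} if it depends
continuously on its parameters in this sense. The next lemma is the usual device of smoothing a curve
and then closing it up again.

\begin{lemma}\label{L:smoothing}
\textup{(a)} Every closed control is a tame limit of closed step controls, and also of elements
of $\sF$.

\textup{(b)} To every closed control $\Om$ one can assign a path component $[\Om]$ of $\sF$, which
contains $\Om$ if $\Om\in\sF$, in such a way that $[\Om]$ is locally constant in tame families of
closed controls.
\end{lemma}

\begin{proof}
Fix a closed control $\Om$. The Picard series shows that $E$ extends to a smooth map
$L^1([0,1];P)\to\Ss^3$, with derivative
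\[
dE_\Om(\eta)=\Big(\int_0^1q\,\eta\,\bar q\,dt\Big)E(\Om).
\]
This derivative is onto. Indeed, a nonzero vector of $\R^3$ orthogonal to all these integrals would be
orthogonal to $\no(t)$ and $\ga(t)$ for every $t$. Then $\ta$ would be constant, whereas
$|\dot\ta|=2|\Om|>0$.

Let $V$ be either the space of $P$-valued step functions or that of $P$-valued $1$-periodic $C^{r-2}$
functions. As $V$ is dense in $L^1$, it contains $\eta_1,\eta_2,\eta_3$ with independent images under
$dE_\Om$. The implicit function theorem gives continuous real functions $x_i$ on an
$L^1$-neighborhood of $\Om$ such that
\[
\Pi(\Theta)=\Theta+\textstyle\sum_ix_i(\Theta)\,\eta_i
\]
is always closed, and $x_i(\Theta)=0$ if $\Theta$ is already closed. In particular,
$\Pi(\Theta)-\Theta\to0$ uniformly as $\Theta\to\Om$ in $L^1$.

Let $D\subset K$ be any compact convex set whose interior contains the closure of the image of $\Om$.
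Averaging $\Om$ over fine partitions, or mollifying it periodically, gives elements of $V$ which tend
to $\Om$ in $L^1$ and take values in the closed convex hull of that image. Applying $\Pi$, we see that
\begin{equation}\label{E:dense}
\text{$\Om$ is an $L^1$-limit of closed $D$-valued controls belonging to $V$.}
\end{equation}
This proves (a).

For (b), take the second choice of $V$. Let $U$ be an open $L^1$-ball about $\Om$, so small that $\Pi$
sends its $D$-valued elements to $K$-valued functions. Any two $D$-valued elements $\Theta_0,\Theta_1$
of $\sF\cap U$ are joined in $\sF$ by the path $\Pi((1-s)\Theta_0+s\Theta_1)$. Such elements exist by
\eqref{E:dense}; let $[\Om]$ be their path component. It does not depend on the choices, since by
\eqref{E:dense} any two pairs $(D,U)$ admit such an element in common. If $\Om\in\sF$, then $\Om$ is
itself one of these elements.

Now let closed controls $\Om_m$ converge tamely to $\Om$, and choose one $D$ which serves for all of
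them and for $\Om$. Once $\Om_m\in U$, statement \eqref{E:dense} for $\Om_m$ gives $D$-valued elements
of $\sF\cap U$ arbitrarily close to $\Om_m$. These belong to both $[\Om_m]$ and $[\Om]$.
\end{proof}

Convergence in $\sF$ is tame. By (b), the path components of $\sF$ are therefore open, and so they are
its connected components.

\section{The Connected Components of $\sL_{\ka_1}^{\ka_2}$}\label{S:statements}

From now on, let
\[
n=\Big\lfloor\frac{\pi}{\rho_1-\rho_2}\Big\rfloor+1\geq2.
\]
For an integer $k$, the inequality $k\leq n-2$ is equivalent to $(k+1)c\leq\frac\pi2$.

\begin{thm}[Saldanha--Z\"uhlke]\label{T:main}
The number of connected components of $\sL_{\ka_1}^{\ka_2}$ is $n$. They can be labeled
$\sL_1,\dots,\sL_n$ so that the following hold.
\begin{enumerate}
\item[(a)] A circle traversed $k$ times lies in $\sL_k$ if $k\leq n$. If $k>n$, it lies in whichever
of $\sL_{n-1}$, $\sL_n$ has an index of the same parity as $k$.
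\item[(b)] For $1\leq k\leq n-2$, the component $\sL_k$ is homotopy equivalent to $\SO_3$.
\end{enumerate}
\end{thm}

\begin{rem}
This is the form in which the theorem is announced in \cite{tese}. The proofs there are carried out in
auxiliary spaces of curves whose curvature is defined almost everywhere. Those spaces are homotopy
equivalent to the spaces of $C^r$ curves \cite[\S1]{SalZuh}, and we have no need of them.
\end{rem}

The proof also yields the following test.

\begin{thm}\label{T:criterion}
For $\ga\in\sL_{\ka_1}^{\ka_2}$ with geodesic curvature $\ka$, let
$\Lambda(\ga)=\int_\ga(\sin\bar\rho+\ka\cos\bar\rho)\,ds$. Then $\ga\in\sL_k$, where $k$ is the least
positive integer such that $\ga$ has sign $(-1)^k$ and either $k\geq n-1$ or
$\Lambda(\ga)<2(k+1)\pi\cos c$.
\end{thm}

\begin{exms}
For a symmetric interval, $\Lambda$ is the length. In Little's case $(\ka_1,\ka_2)=(0,+\infty)$ we
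have $n=3$, and $\sL_1$ consists of the curves of sign $-1$ with $\int_\ga(1+\ka)\,ds<4\pi$.
\end{exms}

\section{Condensed Curves}\label{S:condensed}

\begin{defn}
A closed control is \emph{condensed} about $N\in\Ss^2$ if $\gen{\chi(t),N}\geq0$ for all $t$.
\end{defn}

The word is taken from \cite{tese}, where the condition is imposed on a whole band containing the
caustic.

\begin{lemma}\label{L:projection}
Let $\Om=v\bi+\mu\bj$ be condensed about $N$. Then the formula
\begin{equation}\label{E:projection}
\Om_\la=\frac{\big((1+\la^2)\,v+(1-\la^2)\gen{q\Om\bar q,N}\big)\,\bi+2\la\mu\,\bj}
{(1+\la^2)+(1-\la^2)\gen{\no,N}}\qquad(\la\in[0,1])
\end{equation}
has positive denominator and defines a tame family of closed controls, with $\Om_1=\Om$ and
$\Om_0=f\bi$ for a positive function $f$. Moreover, $[\Om]=[\sigma_k]$ for some $k\geq1$, determined
by $\int_0^1f=k\pi$.
\end{lemma}

\begin{proof}
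Multiplying $q$ on the left by a constant unit quaternion rotates the curve and does not change
$\Om$. So we may assume that $N=\bi$, retaining only the condition $q(1)=\pm q(0)$. Write $q=z+\bj w$
with $z,w\in\R+\R\bi$, and set $A=\im(\bar z\dot z)$, $B=\im(\bar w\dot w)$. Expanding
$\bar q\dot q=\Om$, $\dot q\bar q=q\Om\bar q$ and $q\bi\bar q=\no$ gives
\[
A+B=v,\qquad z\dot w-w\dot z=\mu,\qquad A-B=\gen{q\Om\bar q,N}\geq0,\qquad |z|^2-|w|^2=\gen{\no,N}.
\]
(At a jump of $\Om$, use one-sided derivatives.) Thus $A\geq v/2>0$, and $z$ never vanishes. We may
therefore define
\[
q_\la=\frac{z+\la\bj w}{\sqrt{|z|^2+\la^2|w|^2}}\in\Ss^3\qquad(\la\in[0,1]).
\]
Then $q_\la(1)=\pm q_\la(0)$, and the same expansion gives
\[
\bar q_\la\dot q_\la=\frac{(A+\la^2B)\,\bi+\la\mu\,\bj}{|z|^2+\la^2|w|^2}=\Om_\la.
\]
So $\Om_\la$ is closed. The coefficient of $\bi$ in the numerator of \eqref{E:projection} is at least
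$(1+\la^2)v$, which is positive and at least $2\la v$. Hence the curvature of $\Om_\la$ is at most
$|\mu|/v$ in absolute value, and $\Om_\la$ takes values in $K$. The family is tame because $|z|$ is
bounded away from zero.

Since $\Om_0=f\bi$ is closed, $\int_0^1f=k\pi$ for an integer $k\geq1$. The segment from $f\bi$ to
$\sigma_k$ is a tame family of closed controls, so $[\Om]=[\Om_0]=[\sigma_k]$ by (\ref{L:smoothing}).
\end{proof}

\section{Pruning}\label{S:pruning}

\begin{prop}\label{P:round}
Every component of $\sF$ contains $\sigma_k$ for some $k\geq1$.
\end{prop}

\begin{proof}
By (\ref{L:smoothing}), the given component is $[\Om]$ for a closed step control $\Om$. Let
$u_1,\dots,u_m\in K$ be its successive values. For $s\in[0,\infty)^m\smallsetminus\{0\}$, put
$|s|=\sum s_i$. Divide $[0,1]$ into consecutive intervals of lengths $s_i/|s|$, and let $\Om^s$ equal
$|s|\,u_i$ on the $i$-th of them. This is a tame family containing $\Om$, and
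\[
G(s):=E(\Om^s)=e^{s_1u_1}\cdots e^{s_mu_m}.
\]
Near the origin, $G(s)=1+\sum s_iu_i+O(|s|^2)$, and every $u_i$ has positive $\bi$-component. So the
solutions of $G(s)=\pm1$ do not accumulate at $0$. By (\ref{L:smoothing}\,(b)), the nonempty set
\[
Z=\{s:G(s)=\pm1,\ [\Om^s]=[\Om]\}
\]
is therefore closed in $\R^m$, and it is open in the set of all solutions. Choose $s\in Z$ with $|s|$
minimal, and let $I=\{i:s_i>0\}$.

The caustic of $\Om^s$ consists of the centers $\chi_i$ of its arcs, $i\in I$, and
\[
\frac{\partial G}{\partial s_i}(s)=|u_i|\,\chi_i\,G(s).
\]
If these $\chi_i$ do not span $\R^3$, they lie on a great circle. If they do, then $G$ is a submersion
at $s$ in the variables $s_i$, $i\in I$. The function $|s|$ has a local minimum there subject to
$G=\text{const}$, so there is a Lagrange multiplier $N\in\R^3$ with
\[
|u_i|\gen{\chi_i,N}=1\qquad(i\in I).
\]
In both cases $\Om^s$ is condensed, and (\ref{L:projection}) gives $[\Om]=[\Om^s]=[\sigma_k]$.
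\end{proof}

\section{Homotopies of Circles}\label{S:circles}

The family used below is the bending of the $k$-equator from \cite{tese}, written with quaternions.

\begin{prop}\label{P:bending}
If $k\geq n-1$, then $[\sigma_k]=[\sigma_{k+2}]$.
\end{prop}

\begin{proof}
Let $m=k+1$, so that $\frac{\pi}{2m}<c$. For $|s-\frac\pi2|\leq\frac{\pi}{2m}$, define
$\phi\in[0,\frac{\pi}{2m}]$ and $u_\pm\in K$ by
\[
\sin s\cos\phi=\cos\tfrac{\pi}{2m},\qquad u_\pm=\cos\phi\,\bi\pm\sin\phi\,\bj.
\]
Divide $[0,1]$ into $2m$ equal intervals, and let $\Om_s$ equal $2ms\,u_+$ and $2ms\,u_-$ on them
alternately. Then $E(\Om_s)=g^m$, where $g=e^{su_+}e^{su_-}$. Since
\[
\re g=\cos^2s-\sin^2s\cos2\phi=1-2\cos^2\tfrac{\pi}{2m}=\cos\tfrac{k\pi}{m},
\]
we have $g^m=(-1)^k$. So the $\Om_s$ form a tame family of closed controls. At the two extreme values
of $s$ we have $\phi=0$ and $2ms=(m\mp1)\pi$, which gives $\sigma_k$ and $\sigma_{k+2}$.
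\end{proof}

\section{Short Curves}\label{S:short}

In this section $c<\frac\pi2$, and controls may be defined on any compact interval. We write $d$ for
the distance on $\Ss^3$.

\subsection*{The frame at the end of an arc}
The number $\pi\cos c$ is half the length of a circle of curvature $\tan c$. Along such a half circle,
$q$ goes from $1$ to a point at distance $c$ from $\bi$. No arc of this length ends farther
from $\bi$.

\begin{lemma}\label{L:key}
If a control $\Om$ has length $\pi\cos c$, then $d(E(\Om),\bi)<c$.
\end{lemma}

\begin{proof}
Write $C=\cos c$ and $S=\sin c$. Reparametrize so that $v\equiv C$. Then $\Om$ is defined on
$[0,\frac\pi2]$, with $|\mu|<S$ and $|\Om|<1$. Let $q=q_0+q_1\bi+q_2\bj+q_3\bk$. We must prove that
$q_1(\frac\pi2)>C$.

We claim first that
\begin{equation}\label{E:cone}
Sq_1>C|q_2|\quad\text{on }\big(0,\tfrac\pi2\big).
\end{equation}
Fix $T\in(0,\frac\pi2)$. Since $q$ has speed less than $1$, we have $q_0(T)\geq\cos T>0$. Since $\ta$
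has speed less than $2$, for $t\in[0,T]$ we have
\[
W(t):=\gen{\ta(t),\ta(0)+\ta(T)}\geq\cos2t+\cos(2T-2t)=2\cos T\cos(T-2t)>0.
\]
Now integrate $\dot\ga=2C\ta$ and $\dot\no=-2\mu\ta$ over $[0,T]$, and take the inner product with
$\ta(0)+\ta(T)$. With $q$ evaluated at $T$, this gives
\begin{align*}
2\int_0^TC\,W\,dt&=\gen{q\bj\bar q,\bk}-\gen{q\bk\bar q,\bj}=4q_0q_1,\\
2\int_0^T\mu\,W\,dt&=\gen{q\bk\bar q,\bi}-\gen{q\bi\bar q,\bk}=4q_0q_2.
\end{align*}
As $|\mu|<S$, the claim follows.

The rest is a Sturm comparison. The equation $\dot q=q\Om$ includes
\[
\dot q_0=-Cq_1-\mu q_2,\qquad \dot q_1=Cq_0-\mu q_3,\qquad \dot q_3=-Cq_2+\mu q_1.
\]
For $\varepsilon=\pm1$, let $y_\varepsilon=Cq_0-\varepsilon Sq_3$. By these equations and
\eqref{E:cone},
\[
\dot y_\varepsilon+q_1=(S-\varepsilon\mu)(Sq_1+\varepsilon Cq_2)>0\quad\text{a.e.}
\]
Hence the Lipschitz function $y=\min(y_1,y_{-1})=Cq_0-S|q_3|$ satisfies $\dot y+q_1>0$ a.e. It also
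satisfies $\dot q_1\geq y$ a.e. Therefore $F(t)=q_1(t)\sin t+y(t)\cos t$ has derivative
\[
\dot F=(\dot q_1-y)\sin t+(\dot y+q_1)\cos t>0\quad\text{a.e.},
\]
and $q_1(\frac\pi2)=F(\frac\pi2)>F(0)=C$.
\end{proof}

\begin{cor}\label{C:key}
Let $j\geq1$ be an integer with $jc\leq\frac\pi2$. If $q\colon[a,b]\to\Ss^3$ solves $\dot q=q\Om$ for
a control $\Om$ of length $j\pi\cos c$, then $\gen{q(b),q(a)\,\bi^j}>0$.
\end{cor}

\begin{proof}
Cut the arc into $j$ pieces of equal length. By (\ref{L:key}), $q(b)=q(a)\,g_1\cdots g_j$, where
$d(g_l,\bi)<c$ for each $l$. As $d$ is bi-invariant, $d(q(b),q(a)\,\bi^j)<jc\leq\frac\pi2$.
\end{proof}

\subsection*{The length gap}

\begin{prop}\label{P:gap}
Let $1\leq k\leq n-2$. Suppose that $\Om\in\sF$ has sign $(-1)^k$ and that
$L(\Om)\leq2(k+1)\pi\cos c$. Then this inequality is strict, and the caustic of $\Om$ lies in an open
hemisphere.
\end{prop}

\begin{proof}
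Reparametrize so that $v$ is constant, and extend $\Om$ periodically. Then $q(t+1)=(-1)^kq(t)$. Put
$u=\bi^{k+1}$, so that $\bar u=(-1)^{k+1}u$, and define
\[
M(t)=q\big(t+\tfrac12\big)\,\bar u\,\overline{q(t)}\in\Ss^3.
\]
Then $M(t+\frac12)=-\overline{M(t)}$. Hence $\re M$ vanishes at some $t_0$, and
$N=M(t_0)=M(t_0+\frac12)$ is a point of $\Ss^2$. In other words,
\[
q\big(a+\tfrac12\big)=N\,q(a)\,u\qquad\text{for both }a=t_0\text{ and }a=t_0+\tfrac12.
\]

Let $a$ be either of these values, and let $t\in[a,a+\frac12]$. The restriction of $\Om$ to
$[a,a+\frac12]$ has length $\frac12L(\Om)\leq(k+1)\pi\cos c$. Cut it at $t$ and insert the constant
value $\Om(t)$ for a time $\delta\geq0$, chosen to make the length exactly $(k+1)\pi\cos c$.
Geometrically, we graft an arc of the osculating circle. The new solution starting at $q(a)$ ends at
\[
q(t)\,e^{\delta\Om(t)}\,\overline{q(t)}\,q\big(a+\tfrac12\big)=e^{\theta\chi(t)}N\,q(a)\,u,
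\qquad\text{where }\theta=\delta\,|\Om(t)|.
\]
By (\ref{C:key}) with $j=k+1$,
\[
0<\big\langle e^{\theta\chi(t)}N\,q(a)\,u,\ q(a)\,u\big\rangle=\re\big(e^{\theta\chi(t)}N\big)
=-\sin\theta\,\gen{\chi(t),N}.
\]
Thus $\delta\neq0$, which means that the inequality for $L(\Om)$ is strict. Also
$\gen{\chi(t),N}\neq0$. This holds for every $t\in[t_0,t_0+1]$, so by continuity the caustic lies in
the open hemisphere centered at $N$ or in the one centered at $-N$.
\end{proof}

\section{Proofs of the Main Theorems}\label{S:proofs}

\begin{proof}[Proof of (\ref{T:main})]
Let $\sF_k=[\sigma_k]$. By (\ref{L:reduction}), it is enough to prove three things: that
$\sF_1,\dots,\sF_n$ are distinct and exhaust $\sF$; that $\sF_k=\sF_{k+2}$ for $k\geq n-1$; and that
$\sF_k$ is contractible for $k\leq n-2$. The second is (\ref{P:bending}). Together with
(\ref{P:round}), it shows that $\sF=\sF_1\cup\dots\cup\sF_n$.

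\emph{The components are distinct.} The sign is constant on components, and it equals $(-1)^k$ on
$\sF_k$. For $1\leq k\leq n-2$, the set
\[
\sS_k=\{\Om\in\sF:E(\Om)=(-1)^k,\ L(\Om)<2(k+1)\pi\cos c\}
\]
is open, and by (\ref{P:gap}) it is also closed. So it is a union of components. Now
$L(\sigma_j)=2j\pi$, and by the concavity of the cosine,
\[
1>\cos c>1-\frac{2c}{\pi}\geq\frac{k}{k+1}.
\]
Consequently,
\begin{equation}\label{E:which}
\sF_j\subset\sS_k\quad\text{if and only if}\quad j\leq k\ \text{ and }\ j\equiv k\pmod 2.
\end{equation}
If $k<j\leq n$ have the same parity, then $k\leq n-2$, and \eqref{E:which} gives $\sF_j\neq\sF_k$.
Hence $\sF_1,\dots,\sF_n$ are distinct. It follows also that, for $k\leq n-2$, the component $\sF_k$
contains no $\sigma_j$ other than $\sigma_k$.

\emph{Contractibility.} Let $k\leq n-2$ and $\Om\in\sF_k\subset\sS_k$. By (\ref{P:gap}), the convex
hull of the caustic of $\Om$ misses the origin. Let $N(\Om)$ be the unit vector in the direction of
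the point of this hull nearest to the origin. Then $\Om$ is condensed about $N(\Om)$. The hull varies
continuously with $\Om$ in the Hausdorff metric, so $N(\Om)$ is continuous as well.

With $N=N(\Om)$, formula \eqref{E:projection} defines a continuous map $(\Om,\la)\mapsto\Om_\la$ from
$\sF_k\times[0,1]$ to $\sF$. Its image lies in $\sF_k$, because $\Om_1=\Om$. We have $\Om_0=f\bi$,
and $\int_0^1f=k\pi$ by (\ref{L:projection}), since $\sigma_k$ is the only $\sigma_j$ in $\sF_k$.
Letting $\la$ decrease from $1$ to $0$, and then moving $f$ linearly to the constant $k\pi$, contracts
$\sF_k$ to $\sigma_k$.
\end{proof}

\begin{proof}[Proof of (\ref{T:criterion})]
If $\ga$ corresponds to $\Om\in\sF'$ as in the proof of (\ref{L:reduction}), then
$\Lambda(\ga)=2\int_0^1\gen{\Om,\sin\bar\rho\,\bi+\cos\bar\rho\,\bj}\,dt$. The rotation carrying $K'$
to $K$ takes $\sin\bar\rho\,\bi+\cos\bar\rho\,\bj$ to $\bi$, and so it turns $\Lambda$ into $L$. The
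assertion is now a restatement of \eqref{E:which}.
\end{proof}

\end{document}
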